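# Faster Algorithms for Single-Machine Total Tardiness

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Total tardiness* on a single machine, $1\|\sum T_j$, is one of the classical problems of scheduling theory. For $n$ jobs of total processing time $P$, it can be solved in $O(n^4P)$ time [Lawler, Ann. Discrete Math. 1977], and it is weakly NP-hard [Du and Leung, Math. Oper. Res. 1990]. To our knowledge, faster pseudopolynomial algorithms were known only for special cases.

We give a deterministic algorithm that solves every instance in $O(n^2P)$ time. More precisely, it takes $O(n\log n+n^2\min\{P,\mathrm{OPT}\})$ time, where $\mathrm{OPT}$ is the optimal value. We then reduce its bottleneck to $(\min,+)$ matrix products, which lowers the bound to $O(n^{1.9991}P)$ expected time. Like Lawler's algorithm, both of ours also handle agreeable job weights.

## 1 Introduction

A machine often receives more work than it can finish on time. If every day of delay on every order carries a cost, then the quantity to minimize is the sum of the delays. This objective, called *total tardiness*, has been studied for more than sixty years and is a standard textbook example of dynamic programming. Koulamas [Kou10] surveys its large literature.

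The input consists of $n$ jobs, where job $j$ has a processing time $p_j$ and a due date $d_j$. The jobs run one after another. If job $j$ completes at time $C_j$, its tardiness is $T_j=\max\{0,C_j-d_j\}$. The problem $1\|\sum T_j$ asks for an order that minimizes $\sum_jT_j$. We write $P=\sum_jp_j$.

The subset dynamic program of Held and Karp [HK62] solves the problem in $O(n2^n)$ time. In 1969, Emmons [Emm69] found dominance rules that fix the relative order of many pairs of jobs. In 1977, Lawler [Law77] showed that an optimal schedule decomposes around the longest job, and derived an algorithm using $O(n^4P)$ time and a table of size $O(n^3P)$. His algorithm also minimizes $\sum_jw_jT_j$ when the weights are *agreeable*, meaning that $p_i<p_j$ implies $w_i\ge w_j$. With arbitrary weights the problem is strongly NP-hard [Law77]. In 1990, Du and Leung [DL90] proved that the unweighted problem is NP-hard, so the dependence on $P$ cannot be made polylogarithmic unless $\mathsf P=\mathsf{NP}$.

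Potts and Van Wassenhove [PW82], Szwarc [Szw93], and Chang, Lu, Tang, and Yu [CLTY95] sharpened Lawler's decomposition by excluding positions of the longest job. Such rules underlie the best practical solvers and a polynomial-space exponential algorithm [GSDT18]. Lawler's dynamic program is also the basis of several approximation schemes [Law82, Kov95, Kou09]. None of these works lowers the worst-case bound of $O(n^4P)$, which is still the bound used for this subroutine in work from 2026 [AS26]. In contrast, the pseudopolynomial algorithms of Lawler and Moore [LM69] for other due-date objectives have recently been improved several times [BFHSW20, FW24, BHKS26].

The results closest to ours are due to Lazarev [Laz07] and Lazarev and Werner [LW09]. They obtain $O(n^2P)$ time when processing times and due dates are *oppositely ordered*, so that longer jobs are due earlier. This special case is still NP-hard, and it leaves the question of whether general instances really need the two extra factors of $n$.

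### 1.1 Our contribution

We show that they do not.

**Theorem 1.** *Given $n$ jobs with integer data and agreeable weights, a schedule of minimum total weighted tardiness can be computed deterministically in $O(n\log n+n^2\min\{P,\mathrm{OPT}\})$ time and $O(nP)$ space. In particular, $1\|\sum T_j$ can be solved in $O(n^2P)$ time.*

This saves a factor of $n^2$ in both the running time and the table size of Lawler's algorithm. The value $\mathrm{OPT}$ need not be known in advance. Lawler [Law82] also gave a bound of $O(n^5T_{\max})$ for the unweighted problem, where $T_{\max}\ge1$ is the maximum tardiness of the earliest-due-date schedule. Since $\mathrm{OPT}\le nT_{\max}$, Theorem 1 lowers that bound to $O(n^3T_{\max})$.

Our second result takes the exponent of $n$ below two. The $(\min,+)$-product of matrices $U$ and $V$ has entries $\min_c(U[s,c]+V[c,t])$.

**Theorem 2.** *Suppose that the $(\min,+)$-product of two $r\times r$ matrices can be computed in $O(r^{3-\eta})$ (expected) time, for a constant $0<\eta\le1$. Then the problem of Theorem 1 can be solved in $O(n^{2-\eta/(2+3\eta)}P)$ (expected) time. The matrices multiplied have dimension $n^{\Theta(1)}$ and integer entries between $0$ and $P\sum_jw_j$.*

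Alman and Vassilevska Williams [AV26, Theorem 2] compute this product by a Las Vegas algorithm in $O(r^{2.998})$ expected time, using only additions, subtractions, and comparisons on the entries. For integer entries of absolute value $r^{O(1)}$, they compute it deterministically in $O(r^{2.9995})$ time. Theorem 2 therefore gives a Las Vegas algorithm with expected time $O(n^{1.9991}P)$. When all input numbers are $n^{O(1)}$, it gives a deterministic algorithm with time $O(n^{1.9998}P)$. These bounds improve on $O(n^2P)$ even for the oppositely ordered case.

### 1.2 High-level Overview

A state of Lawler's dynamic program (DP) has four parameters: the two ends of a range of due dates, a cutoff on the job length, and a start time. We show that it suffices to consider states in which the range of due dates *equals* the time interval during which the jobs run. Such a state is an interval $[s,t)$ that is filled exactly by some number of the shortest jobs due in $[s,t)$. We call it *tight*.

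Tight intervals are scarce. If one tight interval properly contains another, then it is longer and picks its shortest jobs from a larger pool, so it needs strictly more jobs. Each time is therefore the right endpoint of at most $n$ tight intervals. This gives $O(nP)$ states, each with $O(n)$ transitions.

The main task is to keep the recursion inside this family. When the longest job is tardy, its completion time can be assumed to separate the due dates of its predecessors from those of its successors, much as in the rules of [PW82, Szw93]. When it is on time, Lawler's decomposition may complete it long before the due dates of its predecessors, and the resulting subproblems need not be tight. We repair this by moving the job *earlier* until its completion time again separates the due dates. Only one on-time position then has to be tried. We also discard jobs that can be appended to a subproblem at no cost.

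For Theorem 2, we group the transitions that cut an interval in two according to their behavior on a short range of due dates. Each group is a $(\min,+)$-product, and the groups that are too thin for fast multiplication account for little work.

### 1.3 Paper Organization

Section 2 fixes notation and proves two basic facts. Section 3 recalls Lawler's algorithm and the exchange argument that we take from it. Sections 4 and 5 prove Theorems 1 and 2, and Section 6 lists open problems.

## 2 Preliminaries

All times are integers. We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{0,x\}$. As usual for pseudopolynomial bounds, arithmetic operations and table accesses have unit cost.

**Definition 3 (Total tardiness with agreeable weights).** Each job $j\in[n]$ has integers $p_j\ge1$, $w_j\ge1$, and $d_j$. The jobs are numbered so that
$$p_1\le p_2\le\dots\le p_n\qquad\text{and}\qquad w_1\ge w_2\ge\dots\ge w_n.$$
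A *schedule of $S\subseteq[n]$ from time $s$* runs the jobs of $S$ in some order, starting at $s$ and without idle time. Its cost is $\sum_{j\in S}w_j(C_j-d_j)^+$. We write $\mathrm{opt}(S,s)$ for the minimum cost, and $\mathrm{OPT}=\mathrm{opt}([n],0)$.

For agreeable weights, this numbering is found by sorting. The *longest job* of a set always means its highest-numbered job. Raising a negative due date to $0$ lowers the cost of every schedule from time $0$ by the same amount, so we assume $d_j\ge0$.

For a set $S$ of jobs, let $p(S)=\sum_{j\in S}p_j$ and $S_{<\tau}=\{j\in S:d_j<\tau\}$. For $0\le k\le n$, let
$$J_k(s,t)=\{j\in[k]: s\le d_j<t\},\qquad J(s,t)=J_n(s,t).$$
Let $\rho(\tau)=|J(0,\tau)|$. A *gap* is a maximal interval of times $\tau\ge0$ on which $\rho$ is constant. There are at most $n+1$ gaps. For every $S$, the set $S_{<\tau}$ is the same for all $\tau$ in one gap.

**Definition 4 (Overloaded times).** The overloaded times of a set $S$ started at $s$ are
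$$\mathrm{Ov}(S,s)=\{\tau>s:\ s+p(S_{<\tau})\ge\tau\}.$$
We abbreviate $\mathrm{Ov}=\mathrm{Ov}([n],0)$ and $\Lambda=|\mathrm{Ov}|$.

**Proposition 5.** $\Lambda\le\min\{P,\mathrm{OPT}\}$.

*Proof.* Clearly $\mathrm{Ov}\subseteq[P]$. Fix an optimal schedule. If $\tau\in\mathrm{Ov}$, then the jobs due before $\tau$ have total length at least $\tau$, so one of them satisfies $d_j<\tau\le C_j$. A given job $j$ satisfies this for exactly $T_j$ values of $\tau$. Hence $\Lambda\le\sum_jT_j\le\mathrm{OPT}$. ∎

Jobs due at or after the last overloaded time do not affect the optimal cost.

**Lemma 6 (Trimming).** *Let $u=\max(\mathrm{Ov}(S,s)\cup\{s\})$. Then $p(S_{<u})=u-s$ and $\mathrm{opt}(S,s)=\mathrm{opt}(S_{<u},s)$.*

*Proof.* By the choice of $u$, we have $u\le s+p(S_{<u})\le s+p(S_{<u+1})\le u$. This proves the first claim.

Deleting jobs from a schedule delays no other job, so $\mathrm{opt}(S_{<u},s)\le\mathrm{opt}(S,s)$. Conversely, take an optimal schedule of $S_{<u}$ and append the other jobs of $S$ in order of due date. An appended job $j$ completes by time $s+p(S_{<d_j+1})$. Since $d_j+1>u$, the time $d_j+1$ is not overloaded, so this is at most $d_j$. The appended jobs thus cost nothing. ∎

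## 3 Review of Lawler's Algorithm

Lawler's algorithm rests on the following exchange argument. We include its proof for completeness.

**Lemma 7 ([Emm69, Law77]).** *Let $k$ be the longest job of a nonempty set $S$. For every $s$, some optimal schedule of $S$ from $s$ has $d_j>\max\{d_k,C_k\}$ for every job $j$ that follows $k$.*

*Proof.* Choose an optimal schedule with $C_k$ as large as possible. Suppose that a job $j$ follows $k$ and has $d_j\le\max\{d_k,C_k\}$. Put $\alpha=C_k$ and $\beta=C_j>\alpha$, and exchange the two jobs. Since $p_j\le p_k$, job $k$ now completes at $\beta$, job $j$ completes by $\alpha$, and no other job is delayed.

For every $d$ we have $(\beta-d)^+-(\alpha-d)^+=(\beta-\max\{\alpha,d\})^+$. So the cost increases by at most
$$w_k(\beta-\max\{\alpha,d_k\})^+-w_j(\beta-\max\{\alpha,d_j\})^+ .$$
This is at most $0$, because $w_j\ge w_k$ and $\max\{\alpha,d_j\}\le\max\{\alpha,d_k\}$. The new schedule is optimal and completes $k$ later, a contradiction. ∎

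Lawler deduces that, for some threshold $\theta\ge d_k$, an optimal schedule runs the other jobs due by $\theta$ before $k$ and all remaining jobs after $k$. His algorithm tries the $O(n)$ distinct thresholds and recurses on both sides. Every job set that arises has the form $J_i(a,b)$, so there are $O(n^3)$ such sets. Each may be started at $O(P)$ different times, which gives the $O(n^4P)$ bound.

## 4 Improved Algorithm

### 4.1 DP states and transitions

**Definition 8 (Tight pairs).** A pair of times $0\le s\le t$ is *tight* if $p(J_i(s,t))=t-s$ for some $i\in\{0,\dots,n\}$. In that case we write
$$X(s,t)=J_i(s,t),\qquad F(s,t)=\mathrm{opt}(X(s,t),s).$$

The sets $J_i(s,t)$ are nested and processing times are positive, so $X(s,t)$ does not depend on the choice of $i$. The *trivial* pair $(s,s)$ is tight and has $F(s,s)=0$.

Let $t_0=\max(\mathrm{Ov}\cup\{0\})$. By Lemma 6, the pair $(0,t_0)$ is tight and
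$$\mathrm{OPT}=F(0,t_0).\tag{1}$$

Now fix a tight pair $(s,t)$ with $s<t$. Let $X=X(s,t)$, and let $k$ be the longest job of $X$. Then $X=J_k(s,t)$ and $s\le d_k<t$. Define
$$\varphi(\tau)=s+p_k+p\big((X\setminus\{k\})_{<\tau}\big).$$
This is the completion time of $k$ if its predecessors are exactly the other jobs of $X$ due before $\tau$. Note that $\varphi(t)=t$.

Suppose that $c\in[s,t]$ satisfies $\varphi(c)=c$. Then $p(J_{k-1}(s,c))=c-s-p_k$, and so $p(J_{k-1}(c,t))=t-c$. Hence
$$(c,t)\text{ is tight},\qquad X(c,t)=J_{k-1}(c,t).\tag{2}$$
Let $u(c)=\max(\mathrm{Ov}(J_{k-1}(s,c),s)\cup\{s\})$. We have $u(c)\le s+p(J_{k-1}(s,c))<c$, so Lemma 6 shows that
$$(s,u(c))\text{ is tight},\qquad X(s,u(c))=J_{k-1}(s,u(c)),\qquad F(s,u(c))=\mathrm{opt}(J_{k-1}(s,c),s).\tag{3}$$

We use three types of transition from $(s,t)$.

**Type 1 (Cut).** A time $c$ with $s<c<t$ is a *cut point* if $p(J_k(s,c))=c-s$. In this case $(s,c)$ and $(c,t)$ are tight, with job sets $J_k(s,c)$ and $J_k(c,t)$. Each cut point gives a transition of value
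$$F(s,c)+F(c,t).$$

**Type 2 (Longest job last).** There is one transition of value
$$F(s,u(t))+w_k(t-d_k).$$

**Type 3 (Longest job on time).** Let $e$ be the largest $\tau\in[s,d_k]$ with $\varphi(\tau)\ge\tau$. It exists because $\varphi(s)>s$. If $\varphi(e)=e$, there is one transition of value
$$F(s,u(e))+F(e,t).$$

Every pair used by a transition spans a subinterval of $[s,t]$, and its job set is a proper subset of $X$. Each gap contains at most one cut point, so there are $O(n)$ transitions.

**Lemma 9 (Recurrence).** *For every tight pair with $s<t$, the value $F(s,t)$ is the minimum value of a transition from $(s,t)$.*

We derive this from the following refinement of Lawler's decomposition, which we prove in Section 4.3.

**Lemma 10 (Position of the longest job).** *Some optimal schedule of $X$ from $s$ completes $k$ at a time $c$ such that*

1. *the jobs before $k$ are exactly $(X\setminus\{k\})_{<c}$, and in particular $\varphi(c)=c$;*
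2. *$\varphi(\tau)<\tau$ for every $\tau$ with $c<\tau\le d_k$.*

*Proof of Lemma 9 given Lemma 10.* We first check that each transition value is the cost of some schedule of $X$ from $s$. For Type 1, concatenate optimal schedules of the two parts. For Types 2 and 3, put $c=t$ and $c=e$, respectively. Run $J_{k-1}(s,c)$ optimally, then $k$, then $J_{k-1}(c,t)$ optimally. Job $k$ completes at $\varphi(c)=c$. By (2) and (3), the cost is
$$F(s,u(c))+w_k(c-d_k)^++F(c,t),\tag{4}$$
which is the value of the transition.

For the other direction, take the schedule of Lemma 10. It has $s<c\le t$, and by property 1 its cost is at least (4). There are three cases.

- If $c=t$, then (4) is the value of the Type 2 transition.
- If $c\le d_k$, then properties 1 and 2 give $e=c$ and $\varphi(e)=e$. So the Type 3 transition exists and has value (4).
- If $d_k<c<t$, then the jobs up to and including $k$ form $J_k(s,c)$ and have total length $c-s$. So $c$ is a cut point, and the schedule costs at least $F(s,c)+F(c,t)$. ∎

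For example, take three jobs with $(p_j,d_j)=(3,9),(4,11),(5,10)$ and the tight pair $(0,12)$. To keep job 3 on time, Lawler's decomposition runs it after job 1. This leaves job 2 to run from time 8 to time 12, and the pair $(8,12)$ is not tight. Our Type 3 transition has $e=5$. It runs job 3 first and leaves the tight pair $(5,12)$, whose jobs are 1 and 2.

### 4.2 Counting DP states

The next lemma accounts for the factor $n^2$ that we save.

**Lemma 11.** *If $(s,t)$ and $(s',t')$ are tight and $[s,t]\subsetneq[s',t']$, then $|X(s,t)|<|X(s',t')|$. Consequently, a tight pair is determined by its right endpoint and its number of jobs. Each time is the right endpoint of at most $n$ nontrivial tight pairs, and the left endpoint of at most $n$.*

*Proof.* Let $m=|X(s',t')|$. The set $X(s',t')$ consists of the $m$ shortest jobs of $J(s',t')$. So every subset of $J(s',t')$ with at least $m$ jobs has total length at least $t'-s'$. The set $X(s,t)$ is a subset of $J(s',t')$ of total length $t-s<t'-s'$, and so it has fewer than $m$ jobs. The remaining claims follow because intervals with the same left endpoint, or the same right endpoint, are nested. ∎

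This already bounds the number of states by $nP$. To get the dependence on $\mathrm{OPT}$, we restrict the right endpoints. Call a nontrivial tight pair $(s,t)$ *useful* if
$$\mathrm{Ov}(X(s,t),s)\subseteq\mathrm{Ov}.$$

**Lemma 12 (Number of useful states).** *Every nontrivial pair reached from $(0,t_0)$ by the recurrence is useful. Every useful pair has its right endpoint in $\mathrm{Ov}$, and there are at most $n\Lambda$ useful pairs.*

*Proof.* Removing jobs while keeping the start time creates no new overloaded times. So $(0,t_0)$ is useful if it is nontrivial.

Let $(s,t)$ be useful, with $X$, $k$, and $\varphi$ as before. The pairs $(s,c)$, $(s,u(t))$, and $(s,u(e))$ used by its transitions start at $s$ and have job sets contained in $X$. Hence they are useful or trivial. It remains to check the pairs that start later.

For a cut point $c$ and any $\tau>c$, we have
$$c+p(X(c,t)_{<\tau})=s+p(X_{<\tau}).$$
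Thus $\mathrm{Ov}(X(c,t),c)\subseteq\mathrm{Ov}(X,s)$.

For the Type 3 pair $(e,t)$ and any $\tau>e$, equation (2) and $\varphi(e)=e$ give
$$e+p(X(e,t)_{<\tau})=\varphi(\tau).$$
If $\tau\le d_k$, then $\varphi(\tau)<\tau$ by the maximality of $e$, so $\tau\notin\mathrm{Ov}(X(e,t),e)$. If $\tau>d_k$, then $\varphi(\tau)=s+p(X_{<\tau})$. Thus $\mathrm{Ov}(X(e,t),e)\subseteq\mathrm{Ov}(X,s)$ as well. The first claim follows by induction.

Finally, all jobs of $X$ are due before $t$, and $s+p(X)=t$. So $t\in\mathrm{Ov}(X,s)\subseteq\mathrm{Ov}$. Lemma 11 now gives the bound $n\Lambda$. ∎

### 4.3 Proof of Lemma 10

We use the following observation twice.

> $(*)$ If a schedule of $X$ from $s$ completes $k$ at time $c$, and every job after $k$ has due date at least $\tau$, then $\varphi(\tau)\le c$.

It holds because all jobs of $(X\setminus\{k\})_{<\tau}$ precede $k$ in such a schedule.

Start with the optimal schedule from Lemma 7, and let $\theta$ be the value of $\max\{d_k,C_k\}$ in that schedule. We modify the schedule while keeping $\theta$ fixed. Writing $c$ for the current completion time of $k$, we maintain three invariants:

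- (a) the schedule is optimal;
- (b) every job after $k$ has due date at least $c$;
- (c) $\varphi(\tau)<\tau$ for all $\tau$ with $c<\tau\le\theta$.

Initially every job after $k$ has due date greater than $\theta\ge c$. This gives (b), and by $(*)$ it gives (c).

Suppose that some job $j$ before $k$ has $d_j\ge c$. Move $j$ to the position immediately after $k$. It now completes at $c\le d_j$ and costs nothing, and no other job is delayed. So (a) still holds. Job $k$ now completes at $c'=c-p_j$. Every job after $k$, including $j$, has due date at least $c>c'$, so (b) still holds. For $c'<\tau\le c$, observation $(*)$ gives $\varphi(\tau)\le c'<\tau$. Together with the old invariant on $(c,\theta]$, this proves (c).

Each move reduces the number of predecessors of $k$, so the process stops. At that point every job before $k$ has due date less than $c$. With (b), this is property 1. Since $\theta\ge d_k$, invariant (c) gives property 2. ∎

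It remains to evaluate the recurrence within the claimed time.

*Proof of Theorem 1.* Sort the jobs by due date. The times of $\mathrm{Ov}$ within one gap form an interval, because $p(J(0,\tau))$ is constant on the gap. In $O(n)$ further time we compute these intervals, their cumulative sizes, and $t_0$. Given a time in $\mathrm{Ov}$ and its gap, we can then find its rank in $\mathrm{Ov}$ in constant time. If $\Lambda=0$, the due-date order has cost $0$ by the proof of Lemma 6, and we return it.

Otherwise we compute $F(0,t_0)$ by memoized recursion, using Lemma 9. By (1), this value is $\mathrm{OPT}$. We store $F(s,t)$ in a $\Lambda\times n$ table, indexed by the rank of $t$ in $\mathrm{Ov}$ and by $|X(s,t)|$. By Lemmas 11 and 12, every nontrivial pair that we reach has its own cell.

A recursive call receives $s$, $t$, and an index $i$ with $X(s,t)=J_i(s,t)$. One pass over the sorted jobs finds $X$ and $k$. A second pass computes, for every gap, the size and total length of $X_{<\tau}$ and of $(X\setminus\{k\})_{<\tau}$. Within a gap, each condition that defines a cut point, $e$, $u(t)$, or $u(e)$ compares $\tau$ with a constant. A scan of the gaps therefore finds all transitions, together with the table cells they use, in $O(n)$ time.

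There are at most $n\Lambda$ calls, so the running time is $O(n\log n+n^2\Lambda)$. Proposition 5 gives the stated bound. The recursion has depth at most $n$, so the space is $O(n\Lambda+n^2)=O(nP)$.

To output a schedule, we follow the minimizing transitions and reinsert trimmed jobs as in Lemma 6. Each transition either places a job or partitions a job set into two nonempty parts. So we follow $O(n)$ transitions, which takes $O(n^2)$ time. ∎

## 5 A Speedup via $(\min,+)$-Products

We now compute $F$ bottom-up on all nontrivial tight pairs with $t\le P$. By Lemma 11 there are at most $nP$ of them, and we can store $F(s,t)$ in cell $(t,|X(s,t)|)$ of a table. In this section, "pair" always means such a pair.

### 5.1 Preprocessing

Everything except the Type 1 transitions can be handled in nearly $nP$ time.

**Lemma 13.** *In $O(nP\log n)$ time, we can list all pairs with their longest jobs and their Type 2 and Type 3 transitions. Afterwards, given a pair and a gap, we can find in constant time the cut point in that gap, if there is one, and the table cells of its two parts.*

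*Proof.* For $0\le k\le n$ and $0\le\tau\le P$, tabulate $|J_k(0,\tau)|$ and
$$h_k(\tau)=\tau-p(J_k(0,\tau))\in[-P,P].$$
This takes $O(nP)$ time. It gives the size and total length of any $J_k(s,t)$ in constant time.

The pairs with longest job $k$ are exactly those with $s\le d_k<t$ and $h_k(s)=h_k(t)$. Bucketing the times by $h_k$ lists them in $O(P)$ time plus constant time per pair.

Fix such a pair. The time $e$ is the largest $\tau\le d_k$ with $h_{k-1}(\tau)\le h_{k-1}(s)+p_k$. The time $u(c)$ is the largest $\tau\le c$ with $h_{k-1}(\tau)\le h_{k-1}(s)$. Each function $h_i$ increases with slope one inside every gap. A balanced binary tree over the gaps, storing the minimum of $h_i$ in each subtree, therefore answers such a query in $O(\log n)$ time. Building the trees for all $i$ takes $O(n^2)=O(nP)$ time.

The cut points are the solutions of $h_k(c)=h_k(s)$ with $s<c<t$. Inside one gap this is a linear equation. ∎

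### 5.2 Grouping the cuts

Set
$$r=\lceil n^{1/(2+3\eta)}\rceil,\qquad x=\lceil r^\eta\rceil,\qquad b=rx,\qquad \ell=b^2 .$$
Then
$$\frac rb=\frac{rb}{\ell}=\frac1x,\qquad \ell=\Theta\!\left(\frac nx\right),\qquad x=\Theta\!\left(n^{\eta/(2+3\eta)}\right).\tag{5}$$
Partition the times $0,\dots,P$ into *small blocks* by the value of $\lfloor\rho(\tau)/b\rfloor$, and into *large blocks* by the value of $\lfloor\rho(\tau)/\ell\rfloor$. There are $O(n/b)$ small blocks and $O(n/\ell)$ large blocks. Each large block is a union of small blocks and meets at most $\ell$ gaps.

Fix large blocks $I$ and $I'$, with $I$ before $I'$, and a small block $Z=[a,z]$ strictly between them. Note that $|J(a,z)|=\rho(z)-\rho(a)<b$. For a pair $(s,t)\in I\times I'$ with longest job $k$, define its *signature* at $Z$ to be $(q,y)$, where
$$q=|J_k(a,z)|\in[0,b-1],\qquad y=s+p(J_k(s,a))\in[0,P].$$
The set $Q=J_k(a,z)$ consists of the $q$ lowest-numbered jobs of $J(a,z)$, so it is determined by $Z$ and $q$. The cut points of $(s,t)$ in $Z$ form the set
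$$M=\{c\in Z:\ y+p(Q_{<c})=c\},\tag{6}$$
which depends only on $Z$ and the signature.

A *group* is a tuple $(I,I',Z,q,y)$ such that some pair in $I\times I'$ has signature $(q,y)$ at $Z$. For a group $g$, let $E_g$ be the set of these pairs. Let $A_g$ and $B_g$ be the sets of their left and right endpoints, and let $M_g$ be the set (6). Every element of $A_g\times M_g$ and of $M_g\times B_g$ is tight, because it is one side of a cut of a pair in $E_g$. To *evaluate* $g$ means to compute
$$\min_{c\in M_g}\big(F(s,c)+F(c,t)\big)\qquad\text{for all }(s,t)\in E_g.$$
These values are entries of a single $(\min,+)$-product.

**Lemma 14.** *Summing over all groups, we have*

1. $\sum_g|E_g|=O(n^2P/b)$;
2. $\sum_g(|A_g|+|B_g|)\,|M_g|=O(n^2Pb/\ell)$;
3. $\sum_g|A_g|\,|M_g|\,|B_g|=O(n^2P)$.

*Proof.* Each of the at most $nP$ pairs lies in at most one set $E_g$ for each small block. This gives the first bound.

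For the second bound, fix a pair $(s,c)$ and count the groups with $(s,c)\in A_g\times M_g$. The times $s$ and $c$ determine $I$ and $Z$. There are $O(n/\ell)$ choices of $I'$ and at most $b$ choices of $q$. Equation (6) then determines $y$. So the pair is counted $O(nb/\ell)$ times. The same argument applies to $M_g\times B_g$.

For the third bound, we show that a triple $(s,c,t)$ lies in $A_g\times M_g\times B_g$ for at most one group. The triple determines $I$, $Z$, and $I'$. Since $s\in A_g$, the time $c$ is a cut point of a pair in $E_g$ with left endpoint $s$. Hence
$$X(s,c)\cap J(a,z)=Q_{<c}.$$
In the same way, $t\in B_g$ gives
$$X(c,t)\cap J(a,z)=Q\setminus Q_{<c}.$$
The left-hand sides depend only on the triple. So the triple determines $Q$, hence $q$, and then $y$ by (6). Finally, Lemma 11 shows that each $c\in[0,P]$ lies in at most $n^2$ triples $s<c<t$ with both $(s,c)$ and $(c,t)$ tight. ∎

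*Proof of Theorem 2.* Run the preprocessing of Lemma 13, and radix sort the pairs by their two large blocks and their number of jobs. We also build all the sets (6) in advance, in a table indexed by $(Z,q,y)$. For each $Z$, each $q\le|J(a,z)|$, and each $c\in Z$, we append $c$ to the list with $y=c-p(Q_{<c})$, provided that $y\ge0$. The table has $O(nP)$ cells, and there are $O(bP)$ insertions, each taking constant time.

We process the choices of large blocks $(I,I')$, including $I=I'$, in order of increasing distance between the blocks. For each choice we perform two steps.

1. For every small block $Z$ strictly between $I$ and $I'$, form and evaluate all groups $(I,I',Z,q,y)$. For each pair, keep the best value found and a group attaining it.
2. Go through the pairs in $I\times I'$ in order of increasing number of jobs. Set $F(s,t)$ to the minimum of its value from step 1, its Type 2 and Type 3 transitions, and its Type 1 transitions with cut point in $I\cup I'$.

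Step 1 reads only pairs whose large blocks are strictly closer together than $I$ and $I'$. Step 2 reads pairs that span subintervals of $[s,t]$ and have fewer jobs. Such a pair either has closer blocks or comes earlier within $I\times I'$. So every value is final when it is read. The two steps cover all transitions, and Lemma 9 shows that the computed values are correct.

Step 2 examines at most $2\ell$ gaps per pair, for a total of $O(nP\ell)=O(n^2P/x)$ time.

In step 1, each signature is computed in constant time. We form the sets $E_g$, $A_g$, and $B_g$ using arrays indexed by signatures and by times, and clear only the cells that were touched. For each element of $A_g$ and $B_g$, we record one pair of $E_g$ that has it as an endpoint. By Lemma 13, this gives constant-time access to the required entries $F(s,c)$ and $F(c,t)$. Forming the groups thus takes $O(n^2P/b)$ time. We evaluate each group by the first of the following rules that applies.

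- If $|M_g|<r$, try every cut point for every pair in $E_g$. By Lemma 14(1), these groups take $O(n^2Pr/b)$ time in total.
- If $|A_g|<r$ or $|B_g|<r$, do the same. Here $|E_g||M_g|\le r(|A_g|+|B_g|)|M_g|$. By Lemma 14(2), these groups take $O(n^2Prb/\ell)$ time in total.
- Otherwise, split the matrices $(F(s,c))_{A_g\times M_g}$ and $(F(c,t))_{M_g\times B_g}$ into $r\times r$ submatrices, repeating indices as padding. Their product is obtained from at most $8|A_g||M_g||B_g|/r^3$ products of submatrices. By Lemma 14(3), these groups take $O(n^2P/r^\eta)$ (expected) time in total.

By (5), each of these three totals is $O(n^2P/x)=O(n^{2-\eta/(2+3\eta)}P)$. This also dominates the preprocessing. Every matrix entry is the cost of a schedule that ends by time $P$, so it is at most $P\sum_jw_j$.

Finally, $\mathrm{OPT}=F(0,t_0)$ by (1). We recover a schedule in $O(n^2)$ time as in the proof of Theorem 1, by rescanning the transitions of the $O(n)$ pairs that we visit. ∎

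## 6 Open problems

Our dynamic program has $O(nP)$ states, and all transitions other than cuts take $O(nP\log n)$ time in total. Can $1\|\sum T_j$ be solved in $\widetilde O(nP)$ time, as $1\|\sum w_jU_j$ can [LM69]? Even an $O(n^{2-\varepsilon}P)$-time algorithm that avoids algebraic matrix multiplication would be interesting. In the other direction, we do not know a conditional lower bound that rules out $\widetilde O(n+P)$ time.

In terms of the largest processing time $p_{\max}$, Theorem 1 gives $O(n^3p_{\max})$ time, compared with $O(n^5p_{\max})$ for Lawler's algorithm. Is there an algorithm that is near-linear in $n$ and polynomial in $p_{\max}$?

Both of our algorithms keep a table with up to $nP$ entries. Can the space be reduced to $\widetilde O(P)$ without increasing the running time?

## References

- **[AS26]** R. Arancibia-Castillo and J. A. Soto. The $k$-sum lateness problem on a single machine. arXiv:2607.15462, 2026.
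- **[AV26]** J. Alman and V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
- **[BFHSW20]** K. Bringmann, N. Fischer, D. Hermelin, D. Shabtay, and P. Wellnitz. Faster minimization of tardy processing time on a single machine. *ICALP*, 2020.
- **[BHKS26]** K. Bringmann, D. Hermelin, T. Koana, and D. Shabtay. Lawler–Moore speedups via additive combinatorics. arXiv:2604.13642, 2026.
- **[CLTY95]** S. Chang, Q. Lu, G. Tang, and W. Yu. On decomposition of the total tardiness problem. *Operations Research Letters* 17, 1995.
- **[DL90]** J. Du and J. Y.-T. Leung. Minimizing total tardiness on one machine is NP-hard. *Mathematics of Operations Research* 15, 1990.
- **[Emm69]** H. Emmons. One-machine sequencing to minimize certain functions of job tardiness. *Operations Research* 17, 1969.
- **[FW24]** N. Fischer and L. Wennmann. Minimizing tardy processing time on a single machine in near-linear time. *ICALP*, 2024.
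- **[GSDT18]** M. Garraffa, L. Shang, F. Della Croce, and V. T'kindt. An exact exponential branch-and-merge algorithm for the single machine total tardiness problem. *Theoretical Computer Science* 745, 2018.
- **[HK62]** M. Held and R. M. Karp. A dynamic programming approach to sequencing problems. *Journal of the SIAM* 10, 1962.
- **[Kou09]** C. Koulamas. A faster fully polynomial approximation scheme for the single-machine total tardiness problem. *European Journal of Operational Research* 193, 2009.
- **[Kou10]** C. Koulamas. The single-machine total tardiness scheduling problem: Review and extensions. *European Journal of Operational Research* 202, 2010.
- **[Kov95]** M. Y. Kovalyov. Improving the complexities of approximation algorithms for optimization problems. *Operations Research Letters* 17, 1995.
- **[Law77]** E. L. Lawler. A "pseudopolynomial" algorithm for sequencing jobs to minimize total tardiness. *Annals of Discrete Mathematics* 1, 1977.
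- **[Law82]** E. L. Lawler. A fully polynomial approximation scheme for the total tardiness problem. *Operations Research Letters* 1, 1982.
- **[Laz07]** A. A. Lazarev. Solution of the NP-hard total tardiness minimization problem in scheduling theory. *Computational Mathematics and Mathematical Physics* 47, 2007.
- **[LM69]** E. L. Lawler and J. M. Moore. A functional equation and its application to resource allocation and sequencing problems. *Management Science* 16, 1969.
- **[LW09]** A. A. Lazarev and F. Werner. Algorithms for special cases of the single machine total tardiness problem and an application to the even–odd partition problem. *Mathematical and Computer Modelling* 49, 2009.
- **[PW82]** C. N. Potts and L. N. Van Wassenhove. A decomposition algorithm for the single machine total tardiness problem. *Operations Research Letters* 1, 1982.
- **[Szw93]** W. Szwarc. Single machine total tardiness problem revisited. In *Creative and Innovative Approaches to the Science of Management*, Quorum Books, 1993.
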